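\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\def\proof{\noindent{\bf Proof.}\hspace{2mm}}
\def\qed{\hfill$\Box$\medskip}
\def\cf{{\rm cf}}
\def\otp{{\rm otp}}
\def\Col{{\rm Col}}
\def\bv#1{[\![#1]\!]}

\title{Regular ultrapowers of countable structures under GCH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that Conjecture 18 of Chang and Keisler can fail for countable structures even when GCH holds. Relative to a supercompact cardinal with infinitely many inaccessibles above it, GCH is consistent with the existence of a regular ultrafilter by which the elementarily equivalent linear orders $\omega$ and $\omega+\mathbb Z$ have non-isomorphic ultrapowers. The same ultrafilter separates the standard model of arithmetic from every nonstandard one, and the real field from every non-Archimedean real closed field. We also prove in ZFC that at a singular strong limit cardinal $\lambda$ the conjecture implies $2^\lambda=\lambda^+$ and weak square. Hence it can fail under GCH for an ultrafilter on $\aleph_\omega$.
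\end{abstract}

Keisler \cite{Ke} showed that if $2^\lambda=\lambda^+$, then elementarily equivalent structures of size at most $\lambda$ have isomorphic ultrapowers by every good countably incomplete ultrafilter on $\lambda$. Shelah \cite{Sh71} later obtained isomorphic ultrapowers in ZFC, using a larger index set. Both proofs need specially constructed ultrafilters, and Chang and Keisler asked whether regularity alone is enough. Write $M^D$ for the ultrapower of $M$ by $D$. Conjecture 18 of \cite{CK} says:

\begin{quote}
Whenever $D$ is a regular ultrafilter on $\lambda$, and $M\equiv N$ are structures with at most $\lambda$ elements in a language with at most $\lambda$ symbols, $M^D\cong N^D$.
\end{quote}

\noindent Conjecture 19 says that such an ultrapower of an infinite structure is $\lambda^{++}$-universal.

Without CH, Conjecture 18 can fail for countable structures at $\lambda=\omega$, by Shelah \cite{Sh92}. So the question is whether it holds under GCH, the hypothesis of Keisler's theorem. Kennedy and Shelah \cite{KS02} derived both conjectures from $2^\lambda=\lambda^+$ and the transfer principle $(\aleph_1,\aleph_0)\to(\lambda^+,\lambda)$. This covers all regular $\lambda$ under GCH, and all $\lambda$ if $V=L$. In \cite{KS04} they studied the finite square principle $\square^{fin}_{\lambda,D}$ behind that proof, and showed that the version of Conjecture 18 for regular filters and structures of size $\lambda^+$ can fail at $\aleph_\omega$. Kennedy, Shelah and V\"a\"an\"anen \cite{KSV08} then gave counterexamples for ultrafilters on singular cardinals $\lambda$ above a strongly compact cardinal, with structures of size $\lambda$. See also \cite{KSV15}.

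In these counterexamples the structures are at least as large as the index set. They leave open the most basic case: under GCH, do elementarily equivalent \emph{countable} structures have isomorphic ultrapowers by every regular ultrafilter? The natural way to produce a regular ultrafilter on a singular cardinal, as a sum of regular ultrafilters on smaller regular cardinals, cannot give a counterexample. By \cite{KS02} each summand yields isomorphic ultrapowers of countable structures, and isomorphism passes to the sum.

In this paper we show that the answer is consistently negative, already for the pair $(\omega,<)$ and $(\omega+\mathbb Z,<)$. We construct a regular ultrafilter $D$ such that $(\omega,<)^D$ is not isomorphic to a proper initial segment of itself (Theorem~\ref{main}). It is a sum of \emph{nonregular} ultrafilters, each of which gives an ultrapower of $\omega$ larger than all its proper initial segments. Taking the sum erases this difference in cardinality. We recover it as a difference between the coinitialities of two cuts, by a reflection argument in the style of Chang's Conjecture.

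We also bring the failure for ultrafilters down to $\aleph_\omega$, the least cardinal at which GCH allows it, although one of the two structures then has size $\aleph_\omega$. This follows from a ZFC implication (Theorem~\ref{square}). Neither proof uses the equivalences of \cite{KS04}.

We first fix notation. An ultrafilter is \emph{$\mu$-regular} if it contains a family of $\mu$ sets such that each point lies in only finitely many of them. Let $E$ be an ultrafilter on $K$, and let $G_k$ be an ultrafilter on $J_k$ for $k\in K$. The \emph{sum} $\sum_E G_k$ consists of the subsets of $\{(k,x):k\in K,\ x\in J_k\}$ whose $k$-th section is in $G_k$ for $E$-almost all $k$. The ultrapower of $M$ by the sum is $\prod_E M^{G_k}$. If all $G_k$ equal $G$ we write $E\otimes G$. This ultrafilter is $\mu$-regular if either factor is, and $M^{E\otimes G}\cong(M^G)^E$. We use the following fact twice.

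\begin{itemize}
\item[$(*)$] If $\langle\lambda_k:k<\cf\lambda\rangle$ increases to $\lambda$, $E$ is uniform on $\cf\lambda$, and each $G_k$ is $\lambda_k$-regular, then $\sum_E G_k$ is $\lambda$-regular.
\end{itemize}

\noindent Indeed, for $\xi<\lambda$ take the set whose $k$-th section is the $\xi$-th member of a regular family for $G_k$ if $\xi<\lambda_k$, and is empty otherwise.

For regular $\theta$, let $\Col(\theta,{<}\alpha)$ be the L\'evy collapse. Its conditions are the partial functions $p$ on $\alpha\times\theta$ of size less than $\theta$ with $p(\beta,\xi)<\theta+\beta$.

\begin{definition}
{\rm (a)} A linear order is \emph{$\iota$-like} if it has cardinality $\iota$ and all its proper initial segments are smaller.

{\rm (b)} A supercompact cardinal $\theta$ is \emph{collapse-indestructible} if it remains supercompact after forcing with $\Col(\theta,{<}\iota)$, for every inaccessible $\iota>\theta$.
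\end{definition}

Every Laver-indestructible supercompact cardinal is collapse-indestructible. Full Laver indestructibility contradicts GCH, but the weaker property does not. This is a routine variant of Laver's theorem \cite{La}.

\begin{lemma}\label{prep}
Assume GCH and let $\theta$ be supercompact. There is a forcing of size $\theta$ after which GCH holds and $\theta$ is a collapse-indestructible supercompact cardinal.
\end{lemma}

\proof Let $\ell:\theta\to V_\theta$ be a Laver function. Call $\alpha<\theta$ \emph{active} if $\alpha$ is Mahlo, $\ell[\alpha]\subseteq V_\alpha$, and $\ell(\alpha)=(\beta,\gamma)$ for an inaccessible $\beta>\alpha$ and an ordinal $\gamma$. Let $\langle\mathbb L_\alpha:\alpha\le\theta\rangle$ be the Easton support iteration which forces with $\Col(\alpha,{<}\beta)$ at each active $\alpha$ and is trivial elsewhere. This is Laver's iteration restricted to L\'evy collapses. His lifting argument applies unchanged to the trivial forcing and to each $\Col(\theta,{<}\iota)$, the ordinal $\gamma$ serving to make the tail of the iteration sufficiently closed.

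We check by induction that $\mathbb L_\delta$ forces GCH. The L\'evy collapse of an inaccessible preserves GCH, so let $\delta$ be a limit of active stages. For active $\alpha<\delta$ we have $|\mathbb L_\alpha|<\delta$, and the rest of the iteration is $\alpha$-closed. Hence every sequence of ordinals of length less than $\delta$ is added by a proper initial segment of $\mathbb L_\delta$. So GCH holds below $\delta$, and $\delta$ remains a strong limit cardinal. If $\delta$ is inaccessible, then $|\mathbb L_\delta|=\delta$, and counting names gives GCH from $\delta$ on. If $\delta$ is singular, then $|\mathbb L_\delta|\le\delta^+$, which gives GCH from $\delta^+$ on. Finally, in the singular case $2^\delta=\delta^{\cf\delta}\le(\delta^+)^V$ in the extension, because all $\cf\delta$-sequences are added by an initial segment of size less than $\delta$. \qed

Ultrapowers of $\omega$ which are $\iota$-like were constructed by Jin and Shelah \cite[\S2]{JS}. The next lemma is theirs. The one after it adapts their construction, with the L\'evy collapse in place of Cohen forcing so that GCH can be kept. We include both proofs. A \emph{retraction} of a Boolean algebra onto a subalgebra is a homomorphism onto the subalgebra which is the identity there. We use Sikorski's theorem that a homomorphism into a complete Boolean algebra extends to any larger domain.

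\begin{lemma}\label{retract}
Let $\langle B_\alpha:\alpha<\delta\rangle$ be an increasing chain of subalgebras of a Boolean algebra $C$, with each $B_\alpha$ complete. Let $r_{\alpha\beta}:B_\beta\to B_\alpha$, for $\alpha<\beta<\delta$, be retractions with $r_{\alpha\beta}r_{\beta\gamma}=r_{\alpha\gamma}$. Then there are retractions $r_\alpha:C\to B_\alpha$ with $r_{\alpha\beta}r_\beta=r_\alpha$.
\end{lemma}

\proof Let $\hat B=\{y\in\prod_\alpha B_\alpha: y_\alpha=r_{\alpha\beta}(y_\beta)\mbox{ for all }\alpha<\beta\}$. Embed $\bigcup_\alpha B_\alpha$ in $\hat B$ by sending $b$ to the unique member of $\hat B$ which is eventually equal to $b$. The coordinates of any extension of this embedding to $C$ are the required retractions. So it suffices to show that $\hat B$ is complete.

Given $S\subseteq\hat B$, let $K$ be the set of $y\in\prod_\alpha B_\alpha$ such that $y_\alpha\le r_{\alpha\beta}(y_\beta)$ for all $\alpha<\beta$, and $y\le z$ for every upper bound $z\in\hat B$ of $S$. Then $K$ contains $S$ and is closed under coordinatewise suprema, so it has a largest element $y$. For any $\gamma$, replacing $y_\alpha$ by $r_{\alpha\gamma}(y_\gamma)$ for all $\alpha<\gamma$ gives a member of $K$ which is at least $y$, and hence equals $y$. Thus $y\in\hat B$, and $y$ is the supremum of $S$. \qed

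\begin{lemma}\label{like}
Let $\theta$ be a collapse-indestructible supercompact cardinal and let $\iota>\theta$ be inaccessible. There is an ultrafilter $G$ on a set of size $\iota$ such that $(\omega,<)^G$ is $\iota$-like.
\end{lemma}

\proof Let $J=\Col(\theta,{<}\iota)$, and let $B$ be its Boolean completion. For $\alpha\le\iota$ let $B_\alpha\subseteq B$ be the completion of $\Col(\theta,{<}\alpha)$, so that $B_0=\{0,1\}$. For $\alpha<\iota$ we have $|B_\alpha|<\iota$. By the $\iota$-chain condition, every countable subset of $B$ lies in some $B_\alpha$ with $\alpha<\iota$.

We identify a name for a natural number with a sequence $t=\langle t_m:m<\omega\rangle$ of disjoint elements of $B$ with join $1$. Let $e^\alpha$ name the value of the generic function at $(\alpha,0)$ if this value is finite, and $0$ otherwise. Each $e^\alpha_m$ lies in $B_{\alpha+1}$ and meets every nonzero element of $B_\alpha$. So the ideal of $B_{\alpha+1}$ generated by the $e^\alpha_m$ meets $B_\alpha$ only in $0$. By Sikorski's theorem, applied to the quotient, there is a retraction $r_{\alpha,\alpha+1}:B_{\alpha+1}\to B_\alpha$ sending every $e^\alpha_m$ to $0$.

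Using Lemma~\ref{retract} at limit stages, extend these maps to a commuting system $\langle r_{\alpha\beta}:\alpha<\beta\le\iota\rangle$ of retractions. Put $r_\alpha=r_{\alpha\iota}$, and let $\mathcal U$ be the ultrafilter $r_0^{-1}\{1\}$ on $B$. Note that $r_\alpha(b)=1$ implies $b\in\mathcal U$.

Let $R$ be the Boolean ultrapower of $\omega$ by $\mathcal U$, in which $s\le t$ if and only if $\bv{s\le t}\in\mathcal U$. Let $R_\alpha$ consist of the elements of $R$ represented by sequences from $B_\alpha$. Then $R=\bigcup_{\alpha<\iota}R_\alpha$ and $|R_\alpha|<\iota$.

Each $R_\alpha$ is an initial segment of $R$ (compare \cite{Ko}). To see this, let $t$ be a sequence from $B_\alpha$ and let $s\le t$. We may assume $\bv{s\le t}=1$. Put $\bar s_k=r_\alpha(s_k)$. From $t_m\le\bigvee_{k\le m}s_k$ we get $t_m\le\bigvee_{k\le m}\bar s_k$. So $\bar s$ has join $1$ and represents an element of $R_\alpha$. Moreover $r_\alpha(\bv{s=\bar s})\ge r_\alpha(s_k\wedge\bar s_k)=\bar s_k$ for every $k$. Hence $r_\alpha(\bv{s=\bar s})=1$, and $s=\bar s$ in $R$.

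Also $e^\alpha$ lies above $R_\alpha$. For $t$ from $B_\alpha$ and any $m$,
\[
r_\alpha(\bv{t<e^\alpha})\ \ge\ r_\alpha\Big(t_m\wedge\neg\bigvee_{k\le m}e^\alpha_k\Big)\ =\ t_m,
\]
so $r_\alpha(\bv{t<e^\alpha})=1$. It follows that $R$ is $\iota$-like.

It remains to realize $R$ as an ordinary ultrapower. If $K\subseteq J$ is generic, the sets $\{q\in J:q\le p\}$, $p\in K$, generate a $\theta$-complete filter on $J$ in $V[K]$. As $\theta$ is supercompact in $V[K]$, this filter extends to a $\theta$-complete ultrafilter. Let $\dot W$ name such an extension. In $V$ define an ultrafilter on $J$ by
\[
G=\{A\subseteq J:\bv{A\in\dot W}\in\mathcal U\}.
\]
For $f:J\to\omega$ put $t^f_m=\bv{f^{-1}\{m\}\in\dot W}$. Since $\dot W$ is forced to be countably complete, $t^f$ names a natural number, and
\[
\bv{t^f\le t^g}=\bv{\{q:f(q)\le g(q)\}\in\dot W}.
\]
So $f\mapsto t^f$ embeds $(\omega,<)^G$ in $R$. Given any name $t$, let $f(q)=m$ if $q\le t_m$, and $f(q)=0$ if there is no such $m$. Then $t_m\le t^f_m$ for all $m$, and therefore $t=t^f$. Thus the embedding is onto. \qed

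The last ingredient is a reflection property. Its proof uses the diagonal argument by which Hayut \cite{Ha} obtains instances of Chang's Conjecture. What matters is that the cardinals $\nu_n$ are fixed before the $\mu_n$ are given.

\begin{lemma}\label{reflect}
Let $\theta$ be supercompact, let $\iota_n>\theta$ be inaccessible for $n<\omega$, and let $\chi>\sup_n\iota_n$ be regular. There are infinite cardinals $\nu_n<\theta$ with the following property. For every $p\in H(\chi)$ and all $\mu_n<\iota_n$, there is $X\prec H(\chi)$ such that
\begin{description}
\item[(i)] $p\in X$, $|X|<\theta$, and $X$ is closed under $\omega$-sequences;
\item[(ii)] $|X\cap\mu_n|\le\nu_n$ for all $n$;
\item[(iii)] $\cf(\sup(X\cap\iota_n))>\nu_n$ for all $n$.
\end{description}
\end{lemma}

\proof Let $\Gamma$ be the set of $\omega$-sequences of infinite cardinals below $\theta$, so $|\Gamma|=\theta$. Suppose that each $\nu\in\Gamma$ has a counterexample $F(\nu)=(p^\nu,\langle\mu^\nu_n:n<\omega\rangle)$. Choose infinite cardinals $\mu_n<\iota_n$ with $\mu_n^\theta=\mu_n$ and $\mu_n\ge\mu^\nu_n$ for all $\nu\in\Gamma$.

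There is $Y\prec H(\chi)$ of size less than $\theta$, closed under $\omega$-sequences and containing $F$ and all $\mu_n,\iota_n$, such that each $\otp(Y\cap\iota_n)$ is a regular cardinal. Indeed, if $j$ witnesses that $\theta$ is $|H(\chi)|$-supercompact, then in the target model $j[H(\chi)]$ has these properties with respect to the images of the parameters. Put
\[
\nu_n=|Y\cap\mu_n|,\qquad X=\{g(\nu):g\in Y\mbox{ is a function with domain }\Gamma\}.
\]
The Tarski--Vaught test gives $Y\subseteq X\prec H(\chi)$. Clearly $F(\nu)\in X$ and $|X|<\theta$. If $g_k\in Y$ are functions on $\Gamma$ for $k<\omega$, then the function $\nu'\mapsto\langle g_k(\nu'):k<\omega\rangle$ is in $Y$. So $X$ is closed under $\omega$-sequences.

Every element of $X\cap\mu_n$ has the form $g(\nu)$ for some $g:\Gamma\to\mu_n$ in $Y$. Since $\mu_n^\theta=\mu_n$, there are only $\nu_n$ such functions in $Y$. So $|X\cap\mu^\nu_n|\le\nu_n$.

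Every $g:\Gamma\to\iota_n$ in $Y$ is bounded by an element of $Y\cap\iota_n$. Hence $\sup(X\cap\iota_n)=\sup(Y\cap\iota_n)$. The cofinality of this ordinal is the regular cardinal $\otp(Y\cap\iota_n)$. This exceeds $\nu_n$, because $Y\cap\mu_n$ is a proper initial segment of $Y\cap\iota_n$. Thus $F(\nu)$ is not a counterexample. \qed

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $\theta$ be a collapse-indestructible supercompact cardinal. Let $\iota_0<\iota_1<\cdots$ be inaccessible cardinals above $\theta$, and let $\lambda=\sup_n\iota_n$. Then there is a regular ultrafilter $D$ on $\lambda$ such that $(\omega,<)^D$ is not isomorphic to any proper initial segment of itself.
\end{theorem}

\proof If $\iota$ is inaccessible, then an ultrapower of an $\iota$-like order over an index set of size less than $\iota$ is again $\iota$-like, and the original order is cofinal in it. We use this without further comment.

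Put $\rho_0=\theta$ and $\rho_{n+1}=\iota_n$. Let $G_n$ be given by Lemma~\ref{like} for $\iota_n$. Let $Z_n$ be a regular $\rho_n^+$-good ultrafilter on $\rho_n$, and put
\[
R_n=((\omega,<)^{G_n})^{Z_n}.
\]
Then $R_n$ is $\iota_n$-like. It is also $\theta^+$-saturated, since ultrapowers by $Z_n$ are $\rho_n^+$-saturated \cite[\S6.1]{CK}.

Fix a regular $\chi>2^{2^\lambda}$, and let $\langle\nu_n:n<\omega\rangle$ be given by Lemma~\ref{reflect}. Let $E_n$ be a regular ultrafilter on $\nu_n$, and let $U$ be a nonprincipal ultrafilter on $\omega$. Define
\[
D=\sum\nolimits_U E_n\otimes(Z_n\otimes G_n).
\]
The index set of $D$ has size $\lambda$, and the $n$-th summand is $\rho_n$-regular. By $(*)$, $D$ is regular. We identify $(\omega,<)^D$ with
\[
L=\prod\nolimits_U L_n,\qquad\mbox{where }L_n=R_n^{E_n}.
\]
Each $L_n$ is $\iota_n$-like, and we regard $R_n$ as a cofinal subset of $L_n$. An element $b$ of $L$ is represented by a family of elements $b(n,e)\in R_n$, for $n<\omega$ and $e<\nu_n$. The phrase ``almost all $(n,e)$'' refers to $\sum_U E_n$.

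Suppose that $h$ is an isomorphism from $L$ onto a proper initial segment of $L$. Let $c=\langle c_n\rangle/U$ bound the range of $h$, and let $\mu_n<\iota_n$ be the cardinality of the interval $[0,c_n]$ of $L_n$. Take $X$ as in Lemma~\ref{reflect} for these $\mu_n$, with $p$ listing $h$, $U$ and the sequences chosen so far. Put $Y=X\cap L$. We compare the upper bounds of $h[Y]$ with those of $Y$.

\medskip
\noindent{\bf Claim 1.} There is $S\subseteq L$ with $|S|<\theta$ such that every upper bound of $h[Y]$ is greater than or equal to an upper bound of $h[Y]$ which belongs to $S$.
\medskip

\proof The model $X$ contains a bijection between $[0,c_n]$ and $\mu_n$. By (ii) we can therefore list $X\cap[0,c_n]$ as $\{y_{n\xi}/E_n:\xi<\nu_n\}$, where $y_{n\xi}:\nu_n\to R_n$. Let $\{A_{n\xi}:\xi<\nu_n\}$ witness the regularity of $E_n$. The sets
\[
S_{ne}=\{0\}\cup\{y_{n\xi}(e):e\in A_{n\xi}\}\subseteq R_n
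\]
are finite. Let $S=\prod_U\prod_{E_n}S_{ne}\subseteq L$. Then $|S|\le 2^{\sup_n\nu_n}<\theta$.

Since $h\in X$, we have $h[Y]\subseteq X\cap[0,c]$. Each element of $X\cap[0,c]$ has a representative in $X$, which we can take in $\prod_n(X\cap[0,c_n])$. Hence $h[Y]\subseteq S$.

Given $b\in L$, let $s(n,e)$ be the largest element of $S_{ne}$ which is at most $b(n,e)$. Then $s$ is the largest element of $S$ which is at most $b$. So if $b$ is an upper bound of $h[Y]$, then so is $s$. \qed

\noindent{\bf Claim 2.} If $\mathcal B$ is a set of fewer than $\theta$ upper bounds of $Y$, then $Y$ has an upper bound strictly below every member of $\mathcal B$.
\medskip

\proof Let $T_n=X\cap R_n$. The model $X$ contains a strictly increasing cofinal map from $\iota_n$ into $R_n$. So by (iii) the cofinality of $T_n$ is greater than $\nu_n$. In particular $T_n$ has no largest element. By elementarity, every member of $Y$ is below some $\langle t_n\rangle/U$ with $t_n\in T_n$. Conversely, every such $\langle t_n\rangle/U$ belongs to $Y$, because $X$ is closed under $\omega$-sequences.

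Let $b$ be an upper bound of $Y$. We show that $b(n,e)$ lies above all of $T_n$ for almost all $(n,e)$. For each $n$, at most $\nu_n$ of the elements $b(n,e)$ fail to lie above $T_n$, so some $t_n\in T_n$ exceeds all of those. As $\langle t_n\rangle/U\in Y$, we have $b(n,e)\ge t_n$ for almost all $(n,e)$. For these pairs $b(n,e)$ lies above $T_n$.

Fix representatives for the members of $\mathcal B$. Choose $d_n\in R_n$ which is above $T_n$, and is below each of those $b(n,e)$, $b\in\mathcal B$, $e<\nu_n$, which lie above $T_n$. There are fewer than $\theta$ requirements, and any finitely many of them are satisfied by an element of $T_n$. So $d_n$ exists by the saturation of $R_n$. Then $\langle d_n\rangle/U$ is an upper bound of $Y$ and is strictly below every member of $\mathcal B$. \qed

Now let $\mathcal B$ be the set of upper bounds $b$ of $Y$ with $h(b)\in S$. Then $|\mathcal B|<\theta$. By Claim 2 there is an upper bound $d$ of $Y$ strictly below all members of $\mathcal B$. By Claim 1 there is an upper bound $s\in S$ of $h[Y]$ with $s\le h(d)$. The range of $h$ is an initial segment, so $s=h(b)$ for some $b\le d$. But then $b\in\mathcal B$, contrary to the choice of $d$. This proves Theorem~\ref{main}. \qed

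\begin{corollary}\label{countable}
Suppose that the existence of a supercompact cardinal with infinitely many inaccessibles above it is consistent. Then it is consistent that GCH holds and there is a regular ultrafilter $D$ with the following properties.
\begin{description}
\item[(a)] $(\omega,<)^D\not\cong(\omega+\mathbb Z,<)^D$.
\item[(b)] If $M$ is any expansion of $(\omega,<)$, $N\equiv M$ and $N^D\cong M^D$, then $N\cong M$.
\item[(c)] If $K$ is a non-Archimedean ordered field and $K'$ is an Archimedean one, then $K^D\not\cong(K')^D$.
\end{description}
In particular, relative to this hypothesis, Conjecture 18 for countable structures is independent of ZFC $+$ GCH.
\end{corollary}

\proof The standard Easton iteration forces GCH while preserving supercompact and inaccessible cardinals \cite{Me}. Then apply Lemma~\ref{prep}, which preserves the inaccessibles above $\theta$, and let $D$ be given by Theorem~\ref{main}.

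For (b), every element of $M$ is definable, so we may regard $N$ as an elementary end extension of $M$. If $N\ne M$, then $\omega^D$ is a proper initial segment of $N^D$. An isomorphism $N^D\to M^D$ would map it onto a proper initial segment of $\omega^D$. Clause (a) is a special case.

For (c), let $\pi:K^D\to(K')^D$ be an isomorphism. Both fields contain a copy of $\omega^D$. For $x\in\omega^D\subseteq K^D$ let $h(x)=\lfloor\pi(x)\rfloor\in\omega^D$, the integer part being taken coordinatewise. If $x<y$ then $\pi(x)+1\le\pi(y)$, so $h$ is strictly increasing. Its range is bounded by $\lfloor\pi(a)\rfloor$, where $a$ is a positive infinite element of $K$. Suppose $z\in\omega^D$ and $z\le h(x)$. Then $0\le\pi^{-1}(z)\le x$, so $y=\lceil\pi^{-1}(z)\rceil$ is defined. We have $z\le\pi(y)<z+1$, that is, $h(y)=z$. So $h$ maps $\omega^D$ isomorphically onto a proper initial segment, a contradiction.

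The last assertion follows because Conjecture 18 holds if $V=L$, by \cite{KS02}. \qed

The ultrafilter of Corollary~\ref{countable} also refutes Conjecture 19, and does so for every countable unstable structure. This is a consequence of the next proposition, since a supercompact cardinal below $\lambda$ gives a countably complete uniform ultrafilter on $\lambda^+$.

\begin{proposition}
Let $\lambda$ be a strong limit cardinal of cofinality $\omega$. Assume that $2^\lambda=\lambda^+$ and that $\lambda^+$ carries a countably complete uniform ultrafilter $W$. Let $D=\sum_U D_n$, where $U$ is an ultrafilter on $\omega$ and each $D_n$ is an ultrafilter on a set of size less than $\lambda$. If $M$ is a countable structure in a countable language and its theory is unstable, then $M^D$ is not $\lambda^{++}$-universal.
\end{proposition}

\proof Write $M^D=\prod_U M_n$, where $M_n=M^{D_n}$ has size less than $\lambda$. Suppose that a saturated model $N$ of size $\lambda^+$ is an elementary substructure of $M^D$. By instability \cite[II.2]{Sh90} there is a formula $\varphi(x,\bar y)$ with more than $\lambda^+$ complete $\varphi$-types over $N$. Write $N$ as an increasing union of sets $N_\alpha$, $\alpha<\lambda^+$, of size at most $\lambda$.

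Given such a type $p$, choose $c_\alpha\in N$ realizing $p\restriction N_\alpha$, and put
\[
p_n=\{\bar a\in M_n: M_n\models\varphi(c_\alpha(n),\bar a)\mbox{ for $W$-almost all }\alpha\}.
\]
Since $W$ is countably complete, the quantifiers ``for $W$-almost all $\alpha$'' and ``for $U$-almost all $n$'' commute. So for $\bar a\in N$ we have $\varphi(x,\bar a)\in p$ if and only if $\bar a(n)\in p_n$ for $U$-almost all $n$. Thus $p$ is determined by $\langle p_n:n<\omega\rangle$. There are only $2^\lambda=\lambda^+$ such sequences, a contradiction. \qed

We turn to small singular cardinals. Jensen's \emph{weak square} $\square^*_\lambda$ asserts that there are nonempty families $\mathcal C_\beta$, for limit $\beta<\lambda^+$, each consisting of at most $\lambda$ club subsets of $\beta$ of order type at most $\lambda$, such that $C\cap\gamma\in\mathcal C_\gamma$ whenever $\gamma<\beta$ is a limit point of $C\in\mathcal C_\beta$.

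For an infinite set $A$, let $S(A)$ be the following structure. Its elements are the nonempty finite sequences from $A$. It has the initial segment relation $\sqsubseteq$, and the function $\ell$ sending a sequence to the one-term sequence formed by its last entry. Permutations of $\lambda$ induce automorphisms of $S(\lambda)$, so the Tarski--Vaught test gives $S(\omega)\prec S(\lambda)$.

\begin{theorem}\label{square}
Let $\lambda$ be a singular strong limit cardinal. There is a regular ultrafilter $D$ on $\lambda$ such that $S(\omega)^D\cong S(\lambda)^D$ implies $2^\lambda=\lambda^+$ and $\square^*_\lambda$.
\end{theorem}

\proof Let $\kappa=\cf\lambda$, and let $\langle\lambda_i:i<\kappa\rangle$ be cardinals increasing to $\lambda$ with $\lambda_0\ge\kappa$. Let $U$ be a uniform ultrafilter on $\kappa$, let $D_i$ be a regular ultrafilter on $\lambda_i$, and put $D=\sum_U D_i$. By $(*)$, $D$ is regular.

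Write $S(\lambda)^D=\prod_U M_i$, where $M_i=S(\lambda)^{D_i}$. The predecessors of any element of $M_i$ are linearly ordered, and there are at most $2^{\lambda_i}$ of them. By the regularity of $D_i$, the structure $M_i$ has $\lambda^{\lambda_i}=2^\lambda$ minimal elements. List them without repetition as $e_i(\gamma)$, $\gamma<2^\lambda$.

In $S(\omega)^D$ the elements represented by $x\mapsto\langle0,1,\ldots,g(x)\rangle$, for $g:\lambda\to\omega$, form a chain. The image of this chain under $\ell$ contains every minimal element. Assume $S(\omega)^D\cong S(\lambda)^D$. Then $S(\lambda)^D$ has such a chain too. So there are $t_\gamma\in\prod_iM_i$, for $\gamma<2^\lambda$, which are pairwise comparable modulo $U$ and satisfy $\ell(t_\gamma(i))=e_i(\gamma)$ for almost all $i$. Changing $t_\gamma$ on a null set, we may assume this for all $i$. Then $\gamma\mapsto t_\gamma(i)$ is injective for each $i$, so the set
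\[
P(\gamma)=\{\gamma': t_{\gamma'}(i)\sqsubseteq t_\gamma(i)\mbox{ for some }i<\kappa\}
\]
has size at most $\lambda$. For any $\gamma,\gamma'$, either $\gamma'\in P(\gamma)$ or $\gamma\in P(\gamma')$. If $2^\lambda>\lambda^+$, we could choose $\gamma$ outside $\bigcup_{\gamma'<\lambda^+}P(\gamma')$, and then $\lambda^+\subseteq P(\gamma)$. Hence $2^\lambda=\lambda^+$.

Choose recursively $\gamma_\alpha\notin\bigcup_{\beta<\alpha}P(\gamma_\beta)$ for $\alpha<\lambda^+$, and put
\[
u^\alpha_i=\{\beta<\alpha:t_{\gamma_\beta}(i)\sqsubseteq t_{\gamma_\alpha}(i)\}.
\]
When $\beta<\alpha$, there is no $i$ with $t_{\gamma_\alpha}(i)\sqsubseteq t_{\gamma_\beta}(i)$. Together with the comparability of the $t_\gamma$ and the linearity of predecessor sets, this gives:
\begin{description}
\item[(1)] $|u^\alpha_i|\le2^{\lambda_i}$;
\item[(2)] if $\beta<\alpha$, then $\{i:\beta\in u^\alpha_i\}\in U$;
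\item[(3)] if $\beta\in u^\alpha_i$, then $u^\beta_i=u^\alpha_i\cap\beta$.
\end{description}

We now define a club $C_\delta\subseteq\delta$ for each limit $\delta<\lambda^+$. If $\cf\delta\le\kappa$, take any club of order type $\cf\delta$. If $\cf\delta>\kappa$, let $I_\delta$ be the set of $i$ such that $u^\delta_i$ is unbounded in $\delta$. Some $\beta<\delta$ lies above all the $u^\delta_i$ with $i\notin I_\delta$, so $I_\delta\in U$ by (2). Let $C_\delta$ be the intersection of the closures in $\delta$ of the sets $u^\delta_i$, $i\in I_\delta$. This is a club of size less than $\lambda$.

Let $\beta<\delta$ be a limit point of $C_\delta$. In the first case $|C_\delta\cap\beta|<\kappa$. In the second case, by (2) there is $i\in I_\delta$ with $\beta\in u^\delta_i$, and by (3) the set $C_\delta\cap\beta$ is contained in the closure of $u^\beta_i$. Since $\lambda$ is a strong limit of cofinality $\kappa$, it follows from (1) that for fixed $\beta$ there are at most $\lambda$ possibilities for $C_\delta\cap\beta$. Therefore the families
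\[
\mathcal C_\beta=\{C_\beta\}\cup\{C_\delta\cap\beta:\beta<\delta\mbox{ and $\beta$ is a limit point of }C_\delta\}
\]
witness $\square^*_\lambda$. \qed

\begin{corollary}
Relative to a supercompact cardinal, it is consistent with GCH that Conjecture 18 fails for a regular ultrafilter $D$ on $\aleph_\omega$. The principle $\square^{fin}_{\aleph_\omega,D}$ fails for this ultrafilter.
\end{corollary}

\proof By Shelah \cite{Sh79}, GCH together with the failure of $\square^*_{\aleph_\omega}$ is consistent relative to a supercompact cardinal. Apply Theorem~\ref{square}. Under GCH, $\square^{fin}_{\aleph_\omega,D}$ would make the two ultrapowers isomorphic, by the proof of the isomorphism theorem in \cite{KS02}. \qed

Two questions remain. Theorem~\ref{main} makes the structures countable and Theorem~\ref{square} makes the index set small, but we do not know whether both can be done at once, that is, whether Conjecture 18 can fail under GCH for countable structures at $\aleph_\omega$. Also, for a singular strong limit $\lambda$ with $2^\lambda=\lambda^+$, the conjecture now lies between the transfer principle and $\square^*_\lambda$. We have not determined its exact position.

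\end{document}
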